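# Test of lepton-universal new physics in $\bar B\to(D^{(*)},\pi)\ell^-\bar\nu_\ell$ decays: exact bounds on the heavy lepton from the light ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far new physics (NP) that couples identically to $e$, $\mu$ and $\tau$ can raise $R(D^{(*)})$. We allow all dimension-six operators at once, with complex Wilson coefficients (WCs), any number of left- and right-handed neutrinos, and arbitrary tensor form factors. First, we find necessary and sufficient conditions for the rates and $\cos^2\theta_\ell$ coefficients of the three leptons to arise from universal couplings. They are one known equality and two triangle inequalities. Next, we prove that $R\le R_V+8.67\,\Phi$, where $R_V$ is the ratio without scalar and tensor operators and $\Phi$ is a single angular moment of the muon mode. A stronger form of this bound is saturated by the standard model (SM). A universal explanation of the central values of $R(D)$ and $R(D^*)$ must raise $\Phi$ above its SM value by factors of at least 7.5 and 2.9, respectively. Finally, for lepton-dependent couplings, we show that the attainable $\tau$ rates form a convex set which right-handed neutrinos do not enlarge.

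## 1 Introduction

The ratios $R(D^{(*)})$ compare the $\bar B\to D^{(*)}\ell^-\bar\nu_\ell$ widths for the $\tau$ and for the light leptons. The experimental averages and the FLAG lattice predictions, as collected in ref. [1], are

$$R(D)=0.358\pm0.024,\qquad R(D^*)=0.281\pm0.011,\tag{1.1}$$

$$R(D)_{\rm SM}=0.2938\pm0.0054,\qquad R(D^*)_{\rm SM}=0.2582\pm0.0051 .\tag{1.2}$$

The excess is usually read as a violation of lepton flavour universality. This does not follow from the ratios alone. Scalar and tensor operators interfere with the SM in proportion to the lepton mass, so even universal couplings affect the $\tau$ most.

Ray and Nandi [2] fitted the heavy and light lepton modes together, first with the same NP for all leptons and then with different NP. In the first case they took one real WC at a time. They concluded that the light-lepton data leave $R(D^*)$ at its SM value, and they quoted $C_T=(0.2\pm4.9)\times10^{-4}$. Other analyses of NP in the light-lepton modes are given in refs. [3–6].

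Very recently, LHCb measured the real part of the muonic tensor WC to be $0.020\pm0.008\pm0.007$ [7]. This uncertainty is about twenty times larger than that of ref. [2], and a WC of magnitude 0.02 changes the $\bar B\to D^*\tau^-\bar\nu$ rate by about 10% [8]. The size of a universal contribution therefore needs a closer look. All these fits depend on a choice of operators and on the tensor form factors.

Tests that avoid form factors also exist. Refs. [9, 10] reweight the light-lepton spectra to obtain precise SM ratios, and ref. [11] studies the lepton mass dependence of the distributions with NP. Groote et al. [12] showed that the $\cos^2\theta_\ell$ coefficient is the same for all leptons up to a kinematic factor. That coefficient does not fix the $\tau$ rate. The remainder of the rate is the flat term, whose sensitivity to NP was discussed in ref. [3].

In this paper, we replace the one-operator statement of ref. [2] by inequalities valid for all operators. They show that the flat term of the **muon** mode controls the $\tau$ rate. To our knowledge, such a bound has not been given before. For different NP in the $\tau$ channel, Asadi and Shih [13] went beyond the one- and two-operator scenarios by maximising the $D^*$ polarisation $F_L^{D^*}$ over all WCs with left-handed neutrinos. We show that this restriction on the neutrinos can be dropped.

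Our results are analytic. We perform no fit and do not extract $|V_{cb}|$.

## 2 Theory framework and inputs

In the notation of refs. [2, 14], the effective Hamiltonian for $q=u,c$ is

$$\mathcal H_{\rm eff}=\frac{4G_F}{\sqrt2}V_{qb}\big[(1+C_{V_1})\mathcal O_{V_1}+C_{V_2}\mathcal O_{V_2}+C_{S_1}\mathcal O_{S_1}+C_{S_2}\mathcal O_{S_2}+C_T\mathcal O_T\big],\tag{2.1}$$

with

$$\mathcal O_{V_1(V_2)}=(\bar q\gamma^\mu P_{L(R)}b)(\bar\ell\gamma_\mu P_L\nu),\quad \mathcal O_{S_1(S_2)}=(\bar qP_{R(L)}b)(\bar\ell P_L\nu),\quad \mathcal O_T=(\bar q\sigma^{\mu\nu}P_Lb)(\bar\ell\sigma_{\mu\nu}P_L\nu).$$

We use the combinations

$$c_{V,A}=1+C_{V_1}\pm C_{V_2},\qquad c_{S,P}=C_{S_1}\pm C_{S_2},\qquad c_T=C_T .\tag{2.2}$$

We add a copy of these operators for every other left-handed neutrino, and their parity images for every right-handed one [15]. The neutrinos are massless, and different species add incoherently. All observables below are parity even, so each species contributes through the same formulae. Each $c_i$, and each amplitude, is thus a vector indexed by the neutrino species. The norm $\|\cdot\|^2$ sums over these species and over the hadron helicities of the channel.

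The couplings are *universal* if the $c_i$ are the same for $e$, $\mu$ and $\tau$, up to a relabelling of the neutrinos. We work at leading order in QED.

### 2.1 $\bar B\to D(\pi)\ell^-\bar\nu_\ell$

The lepton pair has angular momentum one or zero. We denote the vector and tensor amplitudes of the first kind by $v$ and $t$, and the timelike and scalar amplitudes of the second kind by $v_0$ and $s$. In terms of the real hadronic amplitudes of ref. [14],

$$v=c_VH^s_{V,0},\qquad t=-4c_TH^s_T,\qquad v_0=c_VH^s_{V,t},\qquad s=c_SH^s_S .\tag{2.3}$$

With $\epsilon_\ell=m_\ell/\sqrt{q^2}$, the decay amplitudes are

$$a^-_\ell=v+\epsilon_\ell t,\qquad a^+_\ell=\epsilon_\ell v+t,\qquad a^0_\ell=\epsilon_\ell v_0+s .\tag{2.4}$$

We define

$$\alpha_\ell=\|a_\ell^+\|^2+\|a_\ell^0\|^2,\qquad \beta_\ell=\|a_\ell^-\|^2+\|a^0_\ell\|^2 .\tag{2.5}$$

The part of $d^2\Gamma/dq^2d\cos\theta_\ell$ that is even in $\cos\theta_\ell$ is [14, 16]

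$$\tfrac34N(1-\epsilon_\ell^2)^2\big(\beta_\ell\sin^2\theta_\ell+\alpha_\ell\cos^2\theta_\ell\big),\qquad N=\frac{G_F^2|V_{qb}|^2q^2\sqrt{\lambda}}{192\pi^3m_B^3},\tag{2.6}$$

where $\lambda$ is the Källén function. Hence the rate is

$$\frac{d\Gamma_\ell}{dq^2}=N(1-\epsilon_\ell^2)^2\Big(\beta_\ell+\frac{\alpha_\ell}2\Big)=\mathcal Q_\ell+\mathcal F_\ell,\tag{2.7}$$

where

$$\mathcal F_\ell=\tfrac32N(1-\epsilon_\ell^2)^2\alpha_\ell,\qquad \mathcal Q_\ell=N(1-\epsilon_\ell^2)^2(\beta_\ell-\alpha_\ell).\tag{2.8}$$

We call $\mathcal F_\ell$ the flat term. It is measured by weighting each event with $1+5P_2(\cos\theta_\ell)$, where $P_2$ is the Legendre polynomial. The interference between $v$ and $t$ cancels in the difference

$$\beta_\ell-\alpha_\ell=(1-\epsilon_\ell^2)\big(\|v\|^2-\|t\|^2\big).\tag{2.9}$$

### 2.2 $\bar B\to D^*\ell^-\bar\nu_\ell$

Eq. (2.4) holds for each $D^*$ helicity, with $v=H_i$, $t=-2H_{T,i}$, $v_0=H_t$ and $s=H_P$ in the notation of refs. [16, 17]. The amplitude $a^0$ exists only for a longitudinal $D^*$. Omitting the common factor $N(1-\epsilon_\ell^2)^2\mathcal B(D^*\to D\pi)$, the angular coefficients that we need are

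$$I_1^c=\|a_L^-\|^2+\|a_L^+\|^2+2\|a^0\|^2,\qquad I_2^c=\|a_L^+\|^2-\|a_L^-\|^2,$$

$$I_1^s=\tfrac14\big(3\|a_T^-\|^2+\|a_T^+\|^2\big),\qquad I_2^s=\tfrac14\big(\|a_T^-\|^2-\|a_T^+\|^2\big).\tag{2.10}$$

Therefore eqs. (2.5) and (2.7)–(2.9) apply to the longitudinal channel $D_L^*$, the transverse channel $D_T^*$ and their sum. The flat term is

$$\mathcal F_\ell=\tfrac34(I_1^c+I_2^c)+\tfrac32(I_1^s-3I_2^s),\tag{2.11}$$

where the first part is longitudinal and the second transverse.

The longitudinal amplitudes $v_L$ and $v_0$ are real multiples of $c_A$. The transversity combinations $v_\parallel$ and $v_\perp$ are real multiples of $c_A$ and $c_V$, respectively. Likewise, $t\propto c_T$ and $s\propto c_P$.

### 2.3 Inputs

The derivations use only eqs. (2.3)–(2.11). For the numerical values we use eqs. (1.1) and (1.2), together with

$$\eta=m_\mu/m_\tau=0.05946,\qquad \eta(2-\eta)=0.1154 .\tag{2.12}$$

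## 3 Analysis and results

We proceed in four steps.

1. We find all the constraints that universality places on $\alpha_\ell$ and $\beta_\ell$ at a given $q^2$.
2. We determine the $\tau$ rates allowed by the muon distribution alone.
3. We integrate over $q^2$ to bound $R(D^{(*)})$.
4. We drop universality and describe the attainable $\tau$ rates.

### 3.1 Analysis without scalar and tensor operators

The label $V$ denotes a quantity evaluated with $t=s=0$, keeping the same vector couplings and form factors. In this case

$$\alpha^V_\ell=\epsilon_\ell^2\big(\|v\|^2+\|v_0\|^2\big),\qquad \mathcal Q_\ell^V\ge0 .\tag{3.1}$$

For $D$ and $\pi$, the coupling $c_V$ cancels in the ratio $R_V=\Gamma_\tau^V/\Gamma_e^V$, so that $R_V=R_{\rm SM}$. For $D^*$, $R_V$ depends on the WCs only through $\|c_V\|/\|c_A\|$, and it equals $R_{\rm SM}$ when this ratio is one. The fit of ref. [2] finds no shift of $R(D^*)$ at the level of 0.001 for the allowed values of $C_{V_2}$.

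### 3.2 Analysis with the same NP for all leptons

In this subsection, $v$, $t$, $v_0$ and $s$ are independent of the lepton flavour, and $q^2>m_\tau^2$.

#### 3.2.1 Complete conditions for universality

**Result 1.** *Fix $q^2$. Non-negative numbers $\alpha_\ell,\beta_\ell$ $(\ell=e,\mu,\tau)$ have the form (2.5) for some lepton-independent $v,t,v_0,s$ if and only if both of the following hold:*

*(i) The ratio $(\beta_\ell-\alpha_\ell)/(1-\epsilon_\ell^2)$ is the same for the three leptons.*

*(ii) The numbers*

$$(m_\tau-m_\mu)\sqrt{\alpha_e},\qquad(m_\tau-m_e)\sqrt{\alpha_\mu},\qquad(m_\mu-m_e)\sqrt{\alpha_\tau}\tag{3.2}$$

*are the sides of a triangle, possibly degenerate, and the same is true with $\beta$ in place of $\alpha$.*

*Proof.* Condition (i) is eq. (2.9). The vector $U_\ell=(a_\ell^+,a_\ell^0)$ is an affine function of $m_\ell$, and $\|U_\ell\|^2=\alpha_\ell$. Hence

$$(m_\tau-m_e)U_\mu=(m_\tau-m_\mu)U_e+(m_\mu-m_e)U_\tau,$$

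which gives the first triangle. The second follows in the same way from $(a_\ell^-,a_\ell^0)$. For the converse, we construct the amplitudes in the appendix. ∎

A few observations follow.

- Condition (i) is the test of ref. [12]. The new content is condition (ii), and the fact that no further condition exists without hadronic input.
- A scalar coupling proportional to $m_\ell$ can be absorbed into $v_0$. A failure of these conditions would therefore also exclude universal NP supplemented by Yukawa-like scalar couplings.
- For $m_e\to0$, the SM has $\alpha_e=0$ and $\alpha_\mu=\eta^2\alpha_\tau$. Its first triangle is degenerate, so the SM lies on the boundary of the allowed region.

#### 3.2.2 The $\tau$ rate from the muon distribution

In the channels $D$, $\pi$ and $D_L^*$, we have $\|v_0\|^2=\rho\|v\|^2$, where $\rho(q^2)$ is a ratio of SM form factors and does not depend on the WCs. In $D_T^*$ we have $\rho=0$. We define

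$$d=\frac{\beta_\mu-\alpha_\mu}{1-\epsilon_\mu^2},\qquad \delta_\ell=\alpha_\ell-\epsilon_\ell^2(1+\rho)\,d .\tag{3.3}$$

Given $\rho$, both $d$ and $\delta_\mu$ are observables of the muon mode. The SM has $\delta_\mu=0$.

**Result 2.** *(a) In each of these four channels, if $m_\mu m_\tau(1+\rho)\le q^2$, then*

$$\beta_\tau+\frac{\alpha_\tau}2\le\Big[1+\frac{\epsilon_\tau^2}{2}(1+3\rho)\Big]d+\frac{3}{2\eta}\,\delta_\mu,\tag{3.4}$$

*with equality for $t=s=0$.*

*(b) In $D_T^*$, the values of $\beta_\tau+\alpha_\tau/2$ compatible with given $\alpha_\mu,\beta_\mu$ form exactly the interval with endpoints*

$$\gamma^2\Big[\big(1+\tfrac12\xi^2\big)\beta_\mu+\big(\tfrac12+\xi^2\big)\alpha_\mu\pm3\xi\sqrt{\alpha_\mu\beta_\mu}\Big],\tag{3.5}$$

*where*

$$\xi=\frac{\epsilon_\tau-\epsilon_\mu}{1-\epsilon_\mu\epsilon_\tau},\qquad\gamma=\frac{1-\epsilon_\mu\epsilon_\tau}{1-\epsilon_\mu^2}.$$

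*The SM lies at the upper endpoint.*

*Proof.* (a) Let $Z={\rm Re}\langle v,t\rangle+{\rm Re}\langle v_0,s\rangle$. Eq. (2.9) gives $\|v\|^2=d+\|t\|^2$, so

$$\delta_\ell=2\epsilon_\ell Z+\|t\|^2+\|s\|^2+\epsilon_\ell^2(1+\rho)\|t\|^2 .$$

Since $\epsilon_\mu=\eta\epsilon_\tau$, the interference $Z$ cancels in

$$\frac{\delta_\mu}{\eta}-\delta_\tau=\frac{1-\eta}{\eta}\Big\{\|s\|^2+\big[1-\epsilon_\mu\epsilon_\tau(1+\rho)\big]\|t\|^2\Big\}\ge0 .\tag{3.6}$$

Inserting this into $\beta_\tau+\alpha_\tau/2=(1-\epsilon_\tau^2)d+\frac32\alpha_\tau$ gives eq. (3.4).

(b) Eliminating $v$ and $t$ from eq. (2.4), we obtain

$$a_\tau^-=\gamma\,(a_\mu^-+\xi a_\mu^+),\qquad a_\tau^+=\gamma\,(\xi a_\mu^-+a_\mu^+).\tag{3.7}$$

As $a^0=0$, the quantity $\beta_\tau+\alpha_\tau/2$ is the expression (3.5) with $\pm\sqrt{\alpha_\mu\beta_\mu}$ replaced by ${\rm Re}\langle a_\mu^-,a_\mu^+\rangle$. The Cauchy–Schwarz inequality gives the interval.

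To attain every point, take $v$ and $t$ along the same real vector in helicity space. Their moduli are set by the form factors and their relative phase by $c_T$. Since eq. (2.4) is invertible, any relative phase of $a_\mu^-$ and $a_\mu^+$ can be obtained. In the SM, $a_\mu^+=\epsilon_\mu a_\mu^-$, which gives the upper sign. ∎

Thus, among all universal theories that share the SM values of $\alpha_\mu$ and $\beta_\mu$, the SM has the largest $\tau$ rate. No cancellation among operators and no choice of tensor form factors can avoid this. The condition in (a) holds whenever $\rho\le15.8$. It does fail close to zero recoil for $D$ and $\pi$, where $\rho$ diverges. The next result has no such restriction.

#### 3.2.3 Bounds on $R(D^{(*)})$

Take any channel and any $q^2$ bin within the $\tau$ phase space, including the full range. With all integrals taken over this bin, we define

$$\bar{\mathcal F}_\ell=\int dq^2\left(\frac{q^2-m_\tau^2}{q^2-m_\ell^2}\right)^2\mathcal F_\ell,\qquad y^2=\int dq^2\,\mathcal F_\tau^V .\tag{3.8}$$

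The quantity $\bar{\mathcal F}_\mu$ is a weighted count of muon events and involves no theoretical input.

**Result 3.** *For all universal couplings,*

$$\Gamma_\tau-\Gamma_\tau^V\;\le\;\Big(\sqrt{\bar{\mathcal F}_\mu}+(1-\eta)y\Big)^2-y^2\;\le\;\frac{\bar{\mathcal F}_\mu}{\eta(2-\eta)} .\tag{3.9}$$

*The first inequality is an equality in the SM. The constant $1/[\eta(2-\eta)]$ is the smallest one valid for all channels and bins.*

*Proof.* Consider functions of $q^2$ with the norm

$$\|X\|_w^2=\tfrac32\int dq^2\,N(1-\epsilon_\tau^2)^2\|X(q^2)\|^2,$$

and put $H=(v,v_0)/\sqrt{q^2}$ and $T=(t,s)$. The weight in eq. (3.8) converts the phase-space factor of each lepton into that of the $\tau$. Therefore

$$\bar{\mathcal F}_\ell=\|m_\ell H+T\|_w^2,\qquad y=m_\tau\|H\|_w .\tag{3.10}$$

The triangle inequality gives

$$\sqrt{\bar{\mathcal F}_\tau}\le\sqrt{\bar{\mathcal F}_\mu}+(m_\tau-m_\mu)\|H\|_w=\sqrt{\bar{\mathcal F}_\mu}+(1-\eta)y .$$

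By eq. (2.9), $\mathcal Q_\tau\le\mathcal Q^V_\tau$. Hence $\Gamma_\tau-\Gamma_\tau^V\le\bar{\mathcal F}_\tau-y^2$, which proves the first inequality. In the SM, $\bar{\mathcal F}_\mu=\eta^2y^2$ and both sides vanish.

For the second inequality, let $k=\eta(2-\eta)$, so that $k+(1-\eta)^2=1$. Cauchy–Schwarz then gives

$$\Big(\sqrt{\bar{\mathcal F}_\mu}+(1-\eta)y\Big)^2\le\frac{\bar{\mathcal F}_\mu}{k}+y^2 .$$

For optimality, take $\bar B\to D$ in a bin shrinking to zero recoil. There $v$ and $t$ vanish, while $v_0$ does not. Choose $c_S$ such that $s=\kappa\,\epsilon_\tau v_0$ with $\kappa\ge0$. In the limit,

$$\frac{\Gamma_\tau-\Gamma_\tau^V}{y^2}=(1+\kappa)^2-1,\qquad\frac{\bar{\mathcal F}_\mu}{y^2}=(\eta+\kappa)^2 .$$

The first inequality is saturated for every $\kappa$, and the second for $\kappa=\eta/(1-\eta)$. ∎

We now take the full range and neglect $m_e$. Let

$$R=\frac{\Gamma_\tau}{\Gamma_e},\qquad \Phi=\frac{\bar{\mathcal F}_\mu}{\Gamma_e},\qquad f=\frac{y^2}{\Gamma_\tau^V},$$

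where $0<f\le1$ by eq. (3.1). Scalar and tensor operators add incoherently to the electron width, so $\Gamma_\tau^V=R_V\Gamma_e^V\le R_V\Gamma_e$. The upper bounds on $\Gamma_\tau$ in eq. (3.9) increase with $\Gamma_\tau^V$ at fixed $f$. Dividing them by $\Gamma_e$, we obtain

$$\boxed{\;R\le R_V+8.67\,\Phi\;}\tag{3.11}$$

and

$$\frac{R}{R_V}\le1-f+f\Big[1+\eta\Big(\sqrt{\Phi/\Phi_V}-1\Big)\Big]^2,\tag{3.12}$$

where $\Phi_V=\eta^2fR_V$ is the value of $\Phi$ without scalar and tensor operators. If $\Phi\le\Phi_V$, eq. (3.12) gives $R\le R_V$. For $R>R_V$, using $f\le1$, it gives

$$\boxed{\;\sqrt{\frac{\Phi}{\Phi_V}}-1\;\ge\;\frac{m_\tau}{m_\mu}\left(\sqrt{\frac{R}{R_V}}-1\right).\;}\tag{3.13}$$

Table 1 shows the numerical consequences. We have set $R_V=R_{\rm SM}$ and identified the measured ratios with $\tau/e$ ratios. A 1% difference between the muon and electron widths would move the required $\Phi$ by about $4\times10^{-4}$ at most.

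| | $\bar B\to D$ | $\bar B\to D^*$ |
|---|---|---|
| $R-R_{\rm SM}$ | $0.064\pm0.025$ | $0.023\pm0.012$ |
| Minimum $\Phi$, from eq. (3.11) | $(7.4\pm2.8)\times10^{-3}$ | $(2.6\pm1.4)\times10^{-3}$ |
| Upper limit on $\Phi$ in the SM, $\eta^2R_{\rm SM}$ | $1.04\times10^{-3}$ | $0.92\times10^{-3}$ |
| Minimum $\Phi/\Phi_V$ at the central values, from eq. (3.13) | 7.5 | 2.9 |

*Table 1. The muon flat term required by any lepton-universal explanation of eq. (1.1).*

We note the following points.

- A measurement of $\Phi$ below the required value excludes all universal explanations at once. The only theoretical number needed in eq. (3.11) is $R_V$.
- The bound is nearly reached by a realistic coupling, even over the full $q^2$ range. For $\bar B\to D$ with $c_V=1$ and real $c_S$, ref. [8] gives $\Gamma_\tau/\Gamma_\tau^V=1+1.49c_S+1.01c_S^2$. Eq. (3.10) then implies $\bar{\mathcal F}_\mu/\Gamma_\tau^V=\eta^2f+1.49\eta c_S+1.01c_S^2$. At $c_S=0.135$, the $\tau$ rate rises by 22%, and $\bar{\mathcal F}_\mu/\Gamma_\tau^V$ lies between 0.030 and 0.034. Eq. (3.9) requires at least 0.025.
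- The muon mass is essential. With electrons, the same argument gives $\sqrt R-\sqrt{R_V}\le\sqrt{\bar{\mathcal F}_e/\Gamma_e}$, so the limit improves only as the square root of the precision. Eq. (3.5) with $\epsilon_\mu\to0$ shows that this square root cannot be removed.
- The bounds apply separately to $D_L^*$ and $D_T^*$. They therefore also constrain $R(D^*)F_L^{D^*}$ and $R(D^*)(1-F_L^{D^*})$. They hold without change for $R(\pi)$.

If both light leptons are measured, the $\tau$ rate obeys an exact sum rule. Eq. (3.10) is quadratic in $m_\ell$, with leading coefficient $y^2/m_\tau^2$. Combining this with eq. (2.9) gives, for $m_e=0$,

$$\Gamma_\tau=\int dq^2\left(\frac{q^2-m_\tau^2}{q^2-m_\mu^2}\right)^3\mathcal Q_\mu+\bar{\mathcal F}_e+\frac{\bar{\mathcal F}_\mu-\bar{\mathcal F}_e}{\eta}+(1-\eta)y^2 .\tag{3.14}$$

All scalar and tensor contributions are contained in measurable moments, since $y$ involves only the vector amplitudes.

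### 3.3 Analysis with different NP for the heavy and light leptons

Now the $\tau$ couplings are independent, and the form factors are held at arbitrary fixed values. We order the couplings as

$$(c_1,\dots,c_5)=(c_S,c_V,c_T,c_A,c_P)$$

and define $n_i=\|c_i\|^2$ and $o_i={\rm Re}\langle c_i,c_{i+1}\rangle$.

**Result 4.** *The $D$, $D_L^*$ and $D_T^*$ rates in any bins, and $\Gamma(B_c\to\tau\nu)$, are linear functions of these nine numbers. For any neutrino content, the nine numbers range over exactly the convex cone*

$$n_i\ge0\quad(i=1,\dots,5),\qquad o_i^2\le n_in_{i+1}\quad(i=1,\dots,4).\tag{3.15}$$

*Proof.* In eq. (2.5), the only interferences are between $v$ and $t$, and between $v_0$ and $s$. By sections 2.1 and 2.2, these involve only the pairs $(c_V,c_T)$, $(c_A,c_T)$, $(c_V,c_S)$ and $(c_A,c_P)$, with real coefficients. The $B_c$ amplitude is a real linear combination of $c_A$ and $c_P$ [8]. Thus only neighbours in the ordering interfere, and Cauchy–Schwarz gives eq. (3.15).

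Conversely, take a single left-handed neutrino and $c_i=\sqrt{n_i}\,e^{i\phi_i}$. The four differences $\phi_{i+1}-\phi_i$ are independent. We can therefore choose them so that $\sqrt{n_in_{i+1}}\cos(\phi_{i+1}-\phi_i)=o_i$ for each $i$. Finally, each constraint in eq. (3.15) is the positivity of a $2\times2$ matrix, so the set is convex. ∎

The underlying mechanism, exact convexity for quadratic forms on a tree graph, is known in optimisation theory [18]. Here it has two consequences.

- At fixed light-lepton widths, intervals for $R(D)$, $R(D^*)$, $F_L^{D^*}$ and $\mathcal B(B_c\to\tau\nu)$ are linear conditions on the cone. Whether any NP can explain them is a single convex problem, whose domain contains every $\tau$ scenario of ref. [2].
- Right-handed and flavour-violating neutrino couplings give no new values of these observables. In particular, the maxima of $F_L^{D^*}$ found in ref. [13] hold for every neutrino content.

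## 4 Summary

We have studied the heavy and light lepton modes of $\bar B\to(D^{(*)},\pi)\ell^-\bar\nu_\ell$ with all dimension-six operators present. For universal couplings, we have found the complete set of conditions on the rates and $\cos^2\theta_\ell$ coefficients at fixed $q^2$. We have also shown that

$$R\le R_V+8.67\,\Phi ,$$

and that $R$ cannot exceed $R_V$ unless the muon flat term is enhanced. These statements need no tensor form factors, and they allow complex WCs and right-handed neutrinos. For non-universal couplings, the attainable $\tau$ rates form a convex set that one left-handed neutrino already fills.

We have not evaluated $\Phi$ from data, so table 1 gives thresholds and not exclusions. A measurement would need a precision of about $10^{-3}$, at which QED corrections must be included. If $\Phi$ is found below these thresholds, an excess at the level of eq. (1.1) cannot be explained by any lepton-universal dimension-six interaction.

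## Appendix

Here we complete the proof of Result 1.

By condition (ii), there are complex numbers $z_\ell$ with $|z_\ell|^2=\alpha_\ell$ and

$$(m_\tau-m_e)z_\mu=(m_\tau-m_\mu)z_e+(m_\mu-m_e)z_\tau .$$

This relation means that $z_\ell=p\epsilon_\ell+r$ for some complex $p$ and $r$. In the same way, $\beta_\ell=|p'\epsilon_\ell+r'|^2$.

Let $d$ be the common value in condition (i). The quadratic polynomials $|p'\epsilon+r'|^2-|p\epsilon+r|^2$ and $d(1-\epsilon^2)$ agree at three points, so they are identical. Thus

$$|r'|^2=|r|^2+d,\qquad|p'|^2=|p|^2-d .$$

The pairs $(|r|^2,|p|^2)$ and $(|r'|^2,|p'|^2)$ have the same sum, so one pair lies between the members of the other. There are two cases.

1. If $|r'|^2$ lies between $|r|^2$ and $|p|^2$, then $d=\zeta(|p|^2-|r|^2)$ for some $\zeta\in[0,1]$. We take
$$(v,t,v_0,s)=\big(\sqrt\zeta\,p,\ \sqrt\zeta\,r,\ \sqrt{1-\zeta}\,p,\ \sqrt{1-\zeta}\,r\big).$$
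This reproduces $\alpha_\ell$ and has $|v|^2-|t|^2=d$. By eq. (2.9), it also reproduces $\beta_\ell$.

2. If $|r|^2$ lies between $|r'|^2$ and $|p'|^2$, then $d=\zeta(|r'|^2-|p'|^2)$ for some $\zeta\in[0,1]$. We take
$$(v,t,v_0,s)=\big(\sqrt\zeta\,r',\ \sqrt\zeta\,p',\ \sqrt{1-\zeta}\,p',\ \sqrt{1-\zeta}\,r'\big).$$
This reproduces $\beta_\ell$ and has $|v|^2-|t|^2=d$, so it also reproduces $\alpha_\ell$. ∎

These amplitudes are compatible with eq. (2.3) and real form factors. A common rephasing of $(v_0,s)$ leaves $\alpha_\ell$ and $\beta_\ell$ unchanged and aligns $v_0$ with $v$. The values of $f_+$, $f_0$ and $f_T$ at the given $q^2$, together with $c_V$, $c_S$ and $c_T$, then supply the required moduli and phases. The boundary case $v_0=0$ with $s\ne0$ is reached as a limit.
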